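\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\C}{{\bf C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title{Containment counterexamples for ideals of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbourne conjectured that $I^{(hr-h+1)}\subseteq I^r$ for every homogeneous radical ideal $I$ of
big height $h$. We show that every smooth connected complex projective variety of positive dimension,
even the projective line, has an embedding whose ideal violates this containment. The failure can be
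made to occur for any finite set of exponents $r\geq2$ at once, and by any given margin. We also show
that, for each $h\geq2$, the coefficient $h$ in the containment $I^{(hr)}\subseteq I^r$ of
Ein--Lazarsfeld--Smith and Hochster--Huneke is optimal for smooth connected curves in $\pr{h+1}$.
\end{abstract}


\maketitle

\section{Introduction}

The ground field is $\C$ throughout. Let $X\subset\pr N$ be a reduced closed subscheme and let
$I=I_X\subset R=\C[x_0,\ldots,x_N]$ be its homogeneous ideal. By the Zariski--Nagata theorem, the
symbolic power $I^{(m)}$ is generated by the forms having multiplicity at least $m$ at every point of $X$.
If $X$ is smooth, then $I^{(m)}$ and $I^m$ define the same sheaf, and $I^{(m)}=I^m:M^\infty$, where
$M=(x_0,\ldots,x_N)$.

Let $h$ be the big height of $I$, that is, the largest codimension of a component of $X$.
Then $I^{(hr)}\subseteq I^r$ for all $r\geq1$ \cite{ELS,HoHu}. Bocci and Harbourne \cite{BH} used unions of
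linear spaces to show that no smaller coefficient works for all $X$. Harbourne \cite{Primer} then
conjectured the additive improvement
\begin{equation}\label{harb}
I^{(hr-h+1)}\subseteq I^r\qquad\text{for all } r\geq1.
\end{equation}
This fails for $h=r=2$, as Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} showed with twelve points
in the plane. Harbourne and Seceleanu \cite{HS} found sets of points for which it fails with $r>2$ or $N>2$,
all in positive characteristic, and asked whether the characteristic is responsible.

There are also strong results in favor of \eqref{harb}. Grifo and Huneke \cite{GH} proved it when $R/I$ has
dense $F$-pure type. Very recently Bisui, H\`a and Mahato \cite{BHM} proved that each radical ideal
satisfies it for all large $r$, as Grifo \cite{G} had conjectured. Moreover, the counterexamples
that we have found in the literature (see \cite{DS,G}) are all reducible, and most come from very special
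arrangements. So one might hope that \eqref{harb} is correct for geometrically well behaved $X$.
The obvious test is the class of smooth connected varieties, for which $I$ is prime and $R/I$ has at worst
an isolated singularity.

We show that \eqref{harb} fails in this class, and that no hypothesis on the abstract variety can restore it.
Our main result is Theorem \ref{main}:

\smallskip
\emph{Given $n\geq1$ and $c\geq2$, for all sufficiently large $N$ every smooth connected projective variety $X$ of
dimension $n$ has an embedding in $\pr N$ such that}
$$I_X^{(N(r-1)+c)}\not\subseteq I_X^{\,r}\qquad\text{\emph{for all} } 2\leq r\leq c.$$
\smallskip

\noindent
Here $h=N-n$, so the symbolic exponent exceeds the one in \eqref{harb} by at least $c$.
The proof goes through a statement of the same kind for finite sets of points (Theorem \ref{points}), which answers
the question of Harbourne and Seceleanu mentioned above.

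One could still hope that smoothness lowers the coefficient $h$ when $r$ is large. Theorem \ref{curves} shows that
it does not: for each $h\geq2$ and each $\epsilon>0$ there is a smooth connected curve in $\pr{h+1}$ with
$I^{(m)}\not\subseteq I^r$ for some $m/r>h-\epsilon$.

Theorem \ref{main} needs $N$ to be very large, and we do not know whether $I^{(3)}\subseteq I^2$ holds for
all smooth connected curves in $\pr3$. Our embeddings also use incomplete linear series, and this may matter.
For smooth connected space curves, the optimal coefficient drops from $2$ to at most $3/2$ under
projective normality, and \eqref{harb} then holds (Remark \ref{normal}). The form of Harbourne's conjecture
which remains to be decided is thus: does \eqref{harb} hold whenever $R/I$ is normal?

The curves showing that the coefficient is optimal are constructed in section \ref{ressect}, which is
independent of the rest. Section \ref{pointsect} treats finite sets of points, and section \ref{smoothsect}
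passes from points to arbitrary smooth varieties.

\subsection{More details}
We detect non-containments for points as in \cite{BCH,HS}. We remove a point $q$ from a finite set $\Gamma$
with the Cayley--Bacharach property in degree $s$. If $I$ is the ideal of the remaining points, then every
form in $I^r$ of degree less than $r(s+1)$ vanishes at $q$. The difficulty is to find a form in $I^{(m)}$ of such
a degree which is nonzero at $q$. In \cite{HS} it is written down using identities over a finite field.

We get the form by duality. Our set $\Gamma$ is defined by $Au=0$, where $u$ is a vector and $A$ is an
alternating matrix, both of size $N+1$ and with general forms of one degree as entries. At each point $p\in\Gamma$, the
differentials of the $N+1$ equations satisfy a relation with coefficients $u(p)$. Because of this, an obstruction to
interpolation along $\Gamma$ is a polynomial $\Phi(x,T)$, of low degree in $x$ and high degree in $T$, which at
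each $p$ is invariant under translating $T$ by $u(p)$. If the entries of $u$ and $A$ were independent variables, a degree
count along lines would force $\Phi$ to vanish. For large $N$ they do behave like independent variables
in the degrees which occur (Lemma \ref{koszul}), although there are about $N^2/2$ of them.

To pass to smooth varieties, we first realize the affine cone over the points as a singularity of an
irreducible rational curve. The idea of replacing a union of lines by an irreducible curve with the same
completion is due to Roberts \cite{Ro}. We then embed $X$ in a cone over that curve, in such a way that all
equations of $X$ of low degree are equations of the cone.

We recall from \cite{BH} that the \emph{resurgence} of $I$ is $\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\}$.
Thus $\rho(I)\leq h$. A choice is called general if it is made in a suitable nonempty Zariski open set.

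\section{Resurgences}\label{ressect}

Fix $h\geq2$ and $s\geq2h$. In this section the coordinates on $\pr{h+1}$ are split into two groups,
$x=(x_0,x_1)$ and $y=(y_1,\ldots,y_h)$, and we use them also as bihomogeneous coordinates on
$B=\pr1\times\pr{h-1}$. For $h=2$ this is the device by which \cite{GHVT} studies lines in $\pr3$. We combine
it with a version of the star configurations of \cite{BH}.

Let $V_k$ be the space of binary forms of degree $k$ in two auxiliary variables. Choose a general bilinear map
$w(x,y)$ with values in $V_h$, and general linear maps $P'(x)$ and $P''(y)$ with values in $V_s$. Put
$P(x,y)=P'(x)+P''(y)$. Then $w$ has no zero on $B$, since $\dim V_h>\dim B$, and $P$ is injective. Define
$$Z'=\{(x,y)\in B: w(x,y)\mid P'(x)\},\qquad Z''=\{(x,y)\in B: w(x,y)\mid P''(y)\}.$$

\begin{lem}\label{star}
\begin{enumerate}
\item[(a)] The projections $Z'\to\pr1$ and $Z''\to\pr{h-1}$ are injective.
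\item[(b)] If a nonzero form of bidegree $(a,b)$ vanishes on $Z'$, then $a+(h-1)b\geq h(s-h+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $P$. If $p\neq p'$ are points of $B$, then $(w(p),w(p'))$ takes every value in $V_h\times V_h$ as $w$
varies. A nonzero binary form has finitely many factors up to scalars. So it is a condition of codimension $2h$
on $w$ that $w(p)$ and $w(p')$ both divide a given nonzero form. Pairs $(p,p')$ with the same image in $\pr1$
form a family of dimension $2h-1$, and pairs with the same image in $\pr{h-1}$ form a family of dimension $h+1$.
Both numbers are less than $2h$.

(b) First specialize $P'$ to $x_0P_0$, where $P_0\in V_s$ has distinct roots $\lambda_1,\ldots,\lambda_s$. Let
$D_i\subset B$ be the divisor where $w$ vanishes at $\lambda_i$. Any $h+1$ of the $D_i$ are general divisors
of type $(1,1)$. By Bertini's theorem, any $k<h$ of them meet transversally in a smooth irreducible variety, and any $h$ of
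them meet transversally in points lying on no other $D_i$ and not on $x_0=0$. Let $Z_0$ be the set of all these points.

Let $G$ have bidegree $(a,b)$ with $a+(h-1)b<h(s-h+1)$, and suppose that $G$ vanishes on $Z_0$. We show by descending
induction on $k\leq h$ that $G$ vanishes on every intersection $W$ of $k$ of the $D_i$. The case $k=h$ is the hypothesis.
For $k<h$, the form $G$ vanishes on the $s-k$ divisors cut on $W$ by the other $D_i$. These are reduced and
have no common components. If $G|_W\neq0$, then taking degrees in the Segre embedding gives
$$a+(h-1)b=(a,b)\cdot(1,1)^{h-1}\geq(s-k)\,(1,1)^h=(s-k)h\geq h(s-h+1),$$
a contradiction. The case $k=0$ says that $G=0$.

Near a point of $Z_0$ the roots of $w$ are simple, and $Z'$ is given by the $h$ equations saying that $P'$ vanishes at
them. For $P'=x_0P_0$ these are local equations of $h$ transversal divisors. By the implicit function theorem,
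for all nearby $(w,P')$ the set $Z'$ contains a small perturbation of $Z_0$, so it too lies on no divisor of type
$(a,b)$. This is a constructible condition on $(w,P')$, so it holds for a general choice. Only finitely many $(a,b)$
are involved.
\end{proof}

Let $\beta:Y\to\pr{h+1}$ be the blow up of the disjoint linear spaces $y=0$ and $x=0$, with exceptional divisors
$E'$ and $E''$. There is a morphism $\pi:Y\to B$ given by $(x,y)$. It identifies each of $E'$ and $E''$ with $B$, and
$\beta$ restricts on them to the two projections of $B$. Put
$$\widetilde X=\{z\in Y: w(\pi(z))\mid P(\beta(z))\},\qquad X=\beta(\widetilde X).$$
Note that $\widetilde X\cap E'=Z'$ and $\widetilde X\cap E''=Z''$.

\begin{lem}\label{smoothcurve}
The set $\widetilde X$ is a smooth connected curve transversal to $E'$ and $E''$, and $\beta$ maps it
isomorphically onto $X$.
\end{lem}

\begin{proof}
Consider the morphism
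$$f:Y\times{\bf P}(V_{s-h})\to{\bf P}(V_s)\times{\bf P}(V_s),\qquad
(z,g)\mapsto\big(P(\beta(z)),\,w(\pi(z))g\big),$$
and let $\Delta$ be the diagonal of the target. Since $(z,g)\mapsto(z,w(\pi(z))g)$ is a closed embedding, the
projection $f^{-1}(\Delta)\to Y$ is a closed embedding, with image $\widetilde X$. For fixed $(z,g)$, lying in
$f^{-1}(\Delta)$ imposes $s$ independent linear conditions on $P$. The source of $f$ has dimension $s+1$. By generic
smoothness, $f^{-1}(\Delta)$ is smooth of dimension $1$, and its scheme-theoretic intersections with the
preimages of $E'$ and $E''$ are smooth of dimension $0$. It is nonempty since $Z'$ is.

The Fulton--Hansen theorem \cite{FH} says that, for a morphism from an irreducible projective variety to
$\pr s\times\pr s$ with image of dimension greater than $s$, the preimage of the diagonal is connected. It applies because $f$ is
generically injective. Finally, $\beta$ is injective on $\widetilde X$ by Lemma \ref{star}(a). Its differential is injective
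on $\widetilde X$ because the kernel of $d\beta$ is tangent to the exceptional divisors.
\end{proof}

\begin{thm}\label{curves}
The smooth connected curve $X\subset\pr{h+1}$ satisfies
$$\rho(I_X)\geq h\,\frac{s-h+1}{s+h-1}.$$
Hence the supremum of the resurgences of smooth connected curves in $\pr{h+1}$ is $h$.
\end{thm}

\begin{proof}
Give each $x_i$ weight $1$ and each $y_j$ weight $h-1$. Let $v(G)$ be the least weight of a monomial of $G$; this is a
valuation. Let $G\in I_X$ be a nonzero form, and let $G_0$ be its component of least degree in $y$, say of bidegree
$(a,b)$. Then $v(G)=a+(h-1)b$. The strict transform of $G=0$ contains $\widetilde X$ and meets $E'$ in $G_0=0$.
So $G_0$ vanishes on $Z'$, and $v(G)\geq h(s-h+1)$ by Lemma \ref{star}(b). Thus $v\geq rh(s-h+1)$ on $I_X^r$.

Let $F$ be the resultant of $w(x,y)$ and $P(x,y)$, which is nonzero by generality. It has degree $s$ in the
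coefficients of $w$ and degree $h$ in those of $P$, so $v(F)\leq sh+h(h-1)$. At a general point of $X$ we have
$w\mid P$, so the Sylvester matrix has corank $h$ there and its determinant vanishes to order at least $h$.
Hence $F^k\in I_X^{(hk)}$ for all $k$, while $F^k\notin I_X^r$ as soon as $r(s-h+1)>k(s+h-1)$. Take the least such $r$ and let
$k\to\infty$ to get the inequality. The last statement follows by letting $s\to\infty$.
\end{proof}

\begin{rem}\label{normal}
Known results give a different answer for smooth projectively normal curves in $\pr3$. Such a curve is arithmetically
Cohen--Macaulay of codimension two and a local complete intersection, which implies $I^{(2)}=I^2$ \cite{CFG}.
Johnson \cite{J} proved that
$$I^{(hk+a_1+\cdots+a_k)}\subseteq I^{(a_1+1)}\cdots I^{(a_k+1)}$$
for every radical ideal of big height $h$ in a polynomial ring and all $a_i\geq0$. Take every $a_i$ equal to $1$, except for one
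equal to $0$ when $r$ is odd. This gives $I^{(\lceil3r/2\rceil)}\subseteq I^r$. So $\rho(I)\leq3/2$ and \eqref{harb} holds.
\end{rem}

\section{Counterexamples for points in $\pr N$}\label{pointsect}

In this section $N$ is large and $\kappa=7N$. Let $u=(u_0,\ldots,u_N)$ be a column vector and let $A$ be an alternating
$(N+1)\times(N+1)$ matrix. The entries of $u$ and the entries of $A$ above the diagonal are taken to be
$\mu=\binom{N+2}2$ general forms of degree $\kappa$ in $R=\C[x_0,\ldots,x_N]$. Let $a_0,\ldots,a_N$ be the entries of $Au$.
They have degree $2\kappa$ and satisfy
\begin{equation}\label{euler}
u_0a_0+\cdots+u_Na_N=0.
\end{equation}
Let $\Gamma\subset\pr N$ be the scheme they define, and let $\II$ be its ideal sheaf.

Three lemmas are needed. The first is a small part of what Fr\"oberg's conjecture \cite{Fr} predicts; see \cite{BDL} for
results on that conjecture in many variables, in degrees below the first Koszul syzygies. The proof uses a standard identity
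for the apolar inner product (see \cite{Re}) and the polynomial designs of Nisan and Wigderson \cite{NW}.

\begin{lem}\label{koszul}
Fix $L\geq1$. For all sufficiently large $N$, the first Koszul homology of $\mu$ general forms of degree $\kappa$ in $R$
vanishes in degrees at most $L\kappa$.
\end{lem}

\begin{proof}
The condition is open, so one example is enough. We find $\mu$ forms of degree $7$ whose first Koszul homology vanishes
in degrees at most $7L$. Substituting $x_i^N$ for $x_i$ then gives the example, because $R$ is a graded free module over
$\C[x_0^N,\ldots,x_N^N]$.

For $N$ large there is a prime $\ell$ with $N/15\leq\ell\leq N/7$, and it satisfies $\ell^3\geq\mu$ and $\ell>2^{7L}$.
Rename $7\ell$ of the variables as $x_{a,b}$, with $1\leq a\leq7$ and $b\in{\bf F}_\ell$. To each of the $\ell^3$ polynomials
$Q\in{\bf F}_\ell[t]$ of degree at most $3$ with $Q(0)=0$, attach the form
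$$\sum_{b\in{\bf F}_\ell}\ \prod_{a=1}^7x_{a,\,Q(a)+b}.$$
Let $f_1,\ldots,f_\mu$ be any $\mu$ of these forms. The $\ell$ monomials of each $f_i$ are squarefree and pairwise
coprime. Any two of the $\mu\ell$ monomials which occur have at most three variables in common.

Give $R$ the Hermitian inner product for which the monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$. If $f$ has real
coefficients, then the adjoint of multiplication by $f$ is $f^*=f(\partial/\partial x)$. Let $\sum f_ig_i=0$ be a homogeneous
syzygy with $\deg g_i\leq7L$ which is orthogonal to all Koszul syzygies. This means that $f_k^*g_i=f_i^*g_k$ for all $i,k$.
We must show that every $g_i$ is zero. For a set $\beta$ of variables, let $\partial_\beta$ be the product of the corresponding
partial derivatives. The Leibniz rule gives $f_k^*(f_ig_i)=\sum_\beta(\partial_\beta f_i)\,(\partial_\beta f_k)^*g_i$, and therefore
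$$0=\Big\|\sum_if_ig_i\Big\|^2=\sum_\beta C_\beta,\qquad\text{where }\
C_\beta=\sum_{i,k}\big\langle(\partial_\beta f_k)^*g_i,\ (\partial_\beta f_i)^*g_k\big\rangle.$$

We have $C_\emptyset=\sum_{i,k}\|f_k^*g_i\|^2\geq0$. If $|\beta|\geq4$, then $\partial_\beta f_i\neq0$ for at most one $i$, so again
$C_\beta\geq0$. The terms with $|\beta|=7$ add up to $\ell\sum\|g_i\|^2$. For $1\leq|\beta|\leq3$, each nonzero $\partial_\beta f_k$ is
a single squarefree monomial of degree at least $4$, and this monomial determines both $k$ and $\beta$. So the Cauchy--Schwarz
inequality gives
$$\sum_{1\leq|\beta|\leq3}|C_\beta|\ \leq\ \sum_i\sum_{1\leq|\beta|\leq3}\sum_k\|(\partial_\beta f_k)^*g_i\|^2
\ \leq\ \sum_i\sum_\nu\|\partial_\nu g_i\|^2\ \leq\ 2^{7L}\sum_i\|g_i\|^2.$$
Here $\nu$ runs over all sets of variables. The last step holds because the operator $\sum_\nu x^\nu\partial_\nu$ multiplies
$x^\alpha$ by $\prod_j(1+\alpha_j)\leq2^{|\alpha|}$. Altogether $0\geq(\ell-2^{7L})\sum\|g_i\|^2$, so each $g_i=0$.
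\end{proof}

The second lemma is a form of the Cayley--Bacharach theorem for zero loci of vector bundles \cite{GrH}, together with its converse in a range of degrees.
Once we know that $\Gamma$ is finite, we choose coordinates so that $x_0$ vanishes nowhere on $\Gamma$, and we regard forms as functions
near $\Gamma$ by setting $x_0=1$.

\begin{lem}\label{CB}
The scheme $\Gamma$ is a nonempty finite set of reduced points. Put $s=(2N-1)\kappa-N-1$. There are nonzero constants $c_p$,
for $p\in\Gamma$, such that the following hold for every integer $w<(N/2-1)\kappa$.
\begin{enumerate}
\item[(a)] Every form of degree $w$ vanishing on $\Gamma$ lies in $(a_0,\ldots,a_N)$.
\item[(b)] A function $\phi:\Gamma\to\C$ is the restriction of an element of $R_w$ if and only if
$\sum_{p\in\Gamma}c_p\phi(p)G(p)=0$ for all $G\in R_{s-w}$.
\end{enumerate}
\end{lem}

\begin{proof}
The $u_i$ have no common zero, so they define a finite morphism $u:\pr N\to\pr N$. Let $E$ be the kernel of
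$(u_0,\ldots,u_N):\OO(2\kappa)^{N+1}\to\OO(3\kappa)$. By the Euler sequence, $E=(u^*\Omega^1)(3\kappa)$. It has rank $N$ and determinant
$\OO((2N-1)\kappa)$. By \eqref{euler}, $Au$ is a section of $E$, with zero scheme $\Gamma$. As $A$ varies these sections generate $E$, so
$\Gamma$ is finite and reduced by Bertini's theorem. Its cardinality is
$c_N(E)=\sum_{i=0}^N(-\kappa)^i(2\kappa)^{N-i}>0$.

The Koszul complex $0\to K_N\to\cdots\to K_1\to\II\to0$ is exact, where
$$K_i=\textstyle\bigwedge^iE^\vee=(u^*\Omega^{N-i})\big((N+1-3i)\kappa\big).$$
Since $R$ is free over $\C[u_0,\ldots,u_N]$, the sheaf $u_*\OO(e)$ is a sum of line bundles $\OO(k)$ with $k\leq e/\kappa$. By Bott's
formula, if $0<j<N$ then $H^j(\Omega^{N-i}(k))=0$ unless $j=N-i$ and $k=0$. So for $0<j<N$, the group $H^j(K_i(w))$ can be
nonzero only if $j=N-i$ and $w\geq(3i-N-1)\kappa$. If moreover $j\leq i$, then $i\geq N/2$ and $w\geq(N/2-1)\kappa$, which we have excluded. Thus
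$$H^{i-1}(K_i(w))=0\quad(2\leq i\leq N),\qquad H^i(K_i(w))=0\quad(1\leq i\leq N-1).$$

The first set of vanishings shows that $H^0(K_1(w))\to H^0(\II(w))$ is onto. As $K_1$ is the quotient of $\OO(-2\kappa)^{N+1}$ by a line
bundle, (a) follows. The second set shows that the connecting map
$H^1(\II(w))\to H^N(K_N(w))=(R_{s-w})^*$ is injective. So the composite $\delta_w:H^0(\OO_\Gamma(w))\to(R_{s-w})^*$ has kernel $R_w|_\Gamma$.
The maps $\delta_w$ are defined for all integers $w$ and commute with multiplication by forms. Writing
$\delta_s(\phi)=\sum c_p\phi(p)$, we get $\delta_w(\phi)(G)=\delta_s(\phi G)=\sum c_p\phi(p)G(p)$. This proves (b). Finally, $\delta_{-1}$ is injective,
so no $c_p$ is zero.
\end{proof}

For the third lemma, let $U$ and $T$ be vectors of $N+1$ indeterminates, and let $Y$ be an alternating
$(N+1)\times(N+1)$ matrix of indeterminates.

\begin{lem}\label{universal}
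Let $\Phi(U,Y,T)$ be a polynomial which is homogeneous of degree $j$ in $T$ and has total degree less than $j$ in $(U,Y)$.
Suppose that $\sum_iU_i\,\partial\Phi/\partial T_i$ vanishes whenever $YU=0$. Then $\Phi$ vanishes whenever $YU=0$ and $U\neq0$.
\end{lem}

\begin{proof}
Take a vector $v\neq0$ and an alternating matrix $B$ with $Bv=0$. By continuity it suffices to show that $\Phi(v,B,t)=0$ for $t$ not
proportional to $v$. Choose $\xi$ with $\xi\cdot v=1$ and $\xi\cdot t=0$, and put $\eta=Bt$. Then $\eta\cdot v=\eta\cdot t=0$. So the alternating
matrix $B'=\xi\eta^{\mathsf T}-\eta\xi^{\mathsf T}$ satisfies $B'v=-Bt$ and $B't=0$. Setting $v_\lambda=v+\lambda t$ and $B_\lambda=B+\lambda B'$, we find
that $B_\lambda v_\lambda=0$ for all $\lambda\in\C$.

By hypothesis, $\Phi(v_\lambda,B_\lambda,T)$ is unchanged when $T$ is translated by $v_\lambda$. Hence
$$\Phi(v_\lambda,B_\lambda,-v)=\Phi(v_\lambda,B_\lambda,\lambda t)=\lambda^j\,\Phi(v_\lambda,B_\lambda,t).$$
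The left side has degree less than $j$ in $\lambda$. So $\Phi(v_\lambda,B_\lambda,t)$ is the zero polynomial in $\lambda$, and we may set $\lambda=0$.
\end{proof}

\begin{prop}\label{interpolation}
Fix $c\geq2$ and let $N$ be sufficiently large. For $2\leq r\leq c$, put $m=N(r-1)+c$ and $d=r(s+1)-1$. Then
$R_d\to H^0\big((\OO/\II^m)(d)\big)$ is surjective.
\end{prop}

\begin{proof}
Put $L=4c$. Take $N$ large enough that Lemma \ref{koszul} holds and $N/2-1>L$. It is enough to show, for each $0\leq j<m$, that
the forms $Ga^\alpha$ with $|\alpha|=j$ and $G\in R_{d-2j\kappa}$ span
$$H^0\big((\II^j/\II^{j+1})(d)\big)=\bigoplus_{p\in\Gamma}\mathfrak m_p^j/\mathfrak m_p^{j+1}.$$
Let $(\theta_p)_{p\in\Gamma}$ be a linear functional on this space which kills all these forms, and define
$$\phi_p(T)=\theta_p\big((T_0a_0+\cdots+T_Na_N)^j\big)\in\C[T]_j.$$
Since the $a_i$ generate $\mathfrak m_p$, it suffices to prove that every $\phi_p$ is zero. By \eqref{euler}, $\sum_iu_i(p)a_i\in\mathfrak m_p^2$.
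So $\phi_p$ is invariant under translation by multiples of $u(p)$, that is,
\begin{equation}\label{invariant}
\sum_iu_i(p)\,\partial\phi_p/\partial T_i=0.
\end{equation}
Our assumption on the functional says that $\sum_pG(p)\phi_p(T)=0$ for all $G\in R_{s-w}$, where
$$w=s-d+2j\kappa=2\kappa\big(j-N(r-1)\big)+(r-1)(\kappa+N)<2\kappa\big(j-(N-1)(r-1)\big).$$
Since $j<m$, this gives $w<2\kappa(c+r-2)$, so $w+\kappa<L\kappa$. Lemma \ref{CB} therefore applies in degrees $w$ and $w+\kappa$.

Apply Lemma \ref{CB}(b) to the coefficient of each monomial in $T$. We obtain $\Phi(x,T)$, homogeneous of degree $w$ in $x$ and $j$ in $T$,
with $\phi_p(T)=c_p\Phi(p,T)$ for all $p\in\Gamma$. If $w<0$, then $\Phi=0$ and we are done. So assume that $w\geq0$. The displayed
inequality then gives $j>(N-1)(r-1)>L$. By \eqref{invariant} and Lemma \ref{CB}(a),
\begin{equation}\label{inideal}
\sum_iu_i\,\partial\Phi/\partial T_i\in(a_0,\ldots,a_N)R[T].
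\end{equation}

Let $S=\C[U,Y]$, with all variables of degree $\kappa$, and make $R$ a graded $S$-module by $U\mapsto u$, $Y\mapsto A$. Let $\{\gamma_\nu\}$
be a minimal set of homogeneous generators of this module. By Lemma \ref{koszul}, $\operatorname{Tor}_1^S(R,\C)$ vanishes in degrees at most
$L\kappa$, so the $\gamma_\nu$ satisfy no $S$-linear relation in those degrees. Write $\Phi=\sum_\nu\Phi_\nu\gamma_\nu$, with each $\Phi_\nu\in S[T]$
homogeneous of degree $j$ in $T$ and of ordinary degree at most $L<j$ in $(U,Y)$. The relation \eqref{inideal} lies in degree $w+\kappa<L\kappa$.
Comparing the coefficients of the $\gamma_\nu$, we see that each $\sum_iU_i\,\partial\Phi_\nu/\partial T_i$ is in the ideal of $S[T]$ generated by the entries of $YU$.

For $p\in\Gamma$ we have $A(p)u(p)=0$ and $u(p)\neq0$. Lemma \ref{universal} gives $\Phi_\nu(u(p),A(p),T)=0$ for all $\nu$. Hence
$\Phi(p,T)=0$, and $\phi_p=0$.
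\end{proof}

\begin{thm}\label{points}
Fix $c\geq2$ and let $N$ be sufficiently large. Let $q$ be any point of $\Gamma$, and let $J$ be the ideal of $\Gamma\setminus\{q\}$. Then
$J^{(N(r-1)+c)}\not\subseteq J^r$ for all $2\leq r\leq c$.
\end{thm}

\begin{proof}
Lemma \ref{CB}(b), with $w=0$ and $\phi=1$, gives $\sum_pc_pG(p)=0$ for all $G\in R_s$. Multiplying by powers of $x_0$ extends this to lower degrees.
Since $c_q\neq0$, every form in $J$ of degree at most $s$ vanishes at $q$. Consequently every form in $J^r$ of degree $d=r(s+1)-1$ vanishes at $q$.
But by Proposition \ref{interpolation} there is a form of degree $d$ which is nonzero at $q$ and has multiplicity at least $N(r-1)+c$ at all
other points of $\Gamma$.
\end{proof}

\section{Counterexamples for smooth varieties}\label{smoothsect}

We now show that any non-containment for a finite set of points can be reproduced by an embedding of any smooth variety of positive
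dimension $n$, at the cost of $2n+3$ more variables. In the next two statements $J\subset R=\C[x_0,\ldots,x_N]$ is the ideal of an arbitrary
nonempty finite set of points in $\pr N$, with $N\geq1$.

\begin{lem}\label{prime}
There is a nonconstant polynomial map $\varphi:\C\to\C^{N+1}$ such that the prime ideal $\pp=\{G\in R:G\circ\varphi=0\}$ satisfies
$\pp^{(m)}\not\subseteq\pp^r$ whenever $J^{(m)}\not\subseteq J^r$.
\end{lem}

\begin{proof}
Let $p_1,\ldots,p_l\in\C^{N+1}$ represent the points. Choose $D\geq2$ such that they impose independent conditions on $R_k$ for all $k\geq D$.
By the Chinese remainder theorem there is $\varphi=(\varphi_0,\ldots,\varphi_N)\in\C[\lambda]^{N+1}$ with
$$\varphi(\lambda)\equiv(\lambda-i)p_i\pmod{(\lambda-i)^D}\qquad(1\leq i\leq l).$$
We may take $\varphi_0\neq0$, and then require $\varphi_1$ to be nonzero at the roots of $\varphi_0$ other than $1,\ldots,l$. Thus
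$\varphi^{-1}(0)=\{1,\ldots,l\}$.

Let $\widehat R$ be the completion of $R$ at $M$. Since $\C[\lambda]$ is a finite $R$-module, its $M$-adic completion is $\prod_i\C[[\lambda-i]]$, and
$\pp\widehat R$ consists of the series $G$ with $G(\varphi(i+\tau))=0$ in $\C[[\tau]]$ for all $i$. Likewise $J\widehat R$ consists of the series with
$G(\tau p_i)=0$ for all $i$. Write $\varphi(i+\tau)=\tau p_i+\sum_{k\geq D}\tau^kv_{ik}$, and choose $\psi_k\in(R_k)^{N+1}$ with $\psi_k(p_i)=v_{ik}$ for all $i$.
Then $\psi=x+\sum_k\psi_k$ satisfies $\psi(\tau p_i)=\varphi(i+\tau)$. So $G\mapsto G\circ\psi$ is an automorphism of $\widehat R$ carrying $\pp\widehat R$ onto $J\widehat R$.

Suppose that $J^m:M^\infty=J^{(m)}\not\subseteq J^r$. These ideals are homogeneous, so the non-containment persists in $\widehat R$. Saturation commutes
with the flat extension $R\to\widehat R$, so the automorphism shows that $\pp^m:M^\infty\not\subseteq\pp^r$. Since $M\not\subseteq\pp$, we have
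$\pp^m:M^\infty\subseteq\pp^{(m)}$.
\end{proof}

\begin{prop}\label{transfer}
Suppose that $J^{(m)}\not\subseteq J^r$ for each $(m,r)$ in some finite set. Let $X$ be a smooth connected projective variety of dimension $n\geq1$.
Then $X$ has an embedding in $\pr{N+2n+3}$ such that $I_X^{(m)}\not\subseteq I_X^r$ for each of these $(m,r)$.
\end{prop}

\begin{proof}
Take $\varphi$ and $\pp$ from Lemma \ref{prime}. For each pair $(m,r)$ choose a polynomial in $\pp^{(m)}\setminus\pp^r$, and let $d$ bound the degrees of
these polynomials. Put $e=\max_i\deg\varphi_i$, $k=2n+2$ and $b=\binom{d+k}k$.

Let $\LL$ be a very ample line bundle on $X$, of degree at least $b$ if $n=1$. Let $\sigma_0,\sigma_1$ be general sections, and consider the function
$\lambda=\sigma_1/\sigma_0$ on $X_0=\{\sigma_0\neq0\}$. Its general fibers have at least $b$ points. Choose $b$ points in each of $de+1$ distinct fibers, and let
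$\Sigma\subset X_0$ be the resulting finite set. Take $a\geq e$ so large that the sections of $\LL^a$ take arbitrary values on $\Sigma$. Define sections of $\LL^a$ by
$$z=\sigma_0^a,\qquad x_i=\sigma_0^a\,\varphi_i(\sigma_1/\sigma_0)\quad(0\leq i\leq N),$$
and let $t_1,\ldots,t_k$ be general sections of $\LL^a$. The $t_j$ alone embed $X$ in $\pr{2n+1}$, by general projection. So
$(z:x_0:\cdots:x_N:t_1:\cdots:t_k)$ embeds $X$ in $\pr{N+2n+3}$. Also, $t/z$ maps the $b$ chosen points of each fiber to $b$ general points of $\C^k$,
and no nonzero polynomial of degree at most $d$ vanishes at all of those.

Let $G(z,x,t)\in I_X$ be a form of degree at most $d$. The polynomial $G(1,\varphi(\lambda),t)\in\C[\lambda,t]$ has degree at most $d$ in $t$ and at most $de$ in $\lambda$.
Since $G$ vanishes on $\Sigma$, this polynomial vanishes identically in $t$ for $de+1$ values of $\lambda$. It is therefore zero. In particular,
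\begin{equation}\label{lowdegree}
G(1,x,0)\in\pp\qquad\text{for every form $G\in I_X$ of degree at most $d$.}
\end{equation}

Now let $F\in\pp^{(m)}\setminus\pp^r$ be one of the chosen polynomials, and let $\overline F(z,x)$ be its homogenization. In the chart $z=1$ it has multiplicity at least $m$
at every point of $V(\pp)\times\C^k$. This set contains $X_0$, which is dense in $X$, so $\overline F\in I_X^{(m)}$. If $\overline F$ were in $I_X^r$, it would be a sum of products
of $r$ forms in $I_X$, each of degree at most $d$. Setting $z=1$ and $t=0$ and using \eqref{lowdegree}, we would get $F\in\pp^r$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Given $n\geq1$ and $c\geq2$, there is an integer $N_0(n,c)$ with the following property. For every $N\geq N_0(n,c)$, every smooth connected complex projective variety $X$
of dimension $n$ has an embedding in $\pr N$ such that
$$I_X^{(N(r-1)+c)}\not\subseteq I_X^{\,r}\qquad\text{for all }2\leq r\leq c.$$
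In particular, the prime ideal $I_X$, which has height $h=N-n$, satisfies $I_X^{(hr-h+1)}\not\subseteq I_X^r$ for all $2\leq r\leq c$.
\end{thm}

\begin{proof}
Put $N'=N-2n-3$ and $c'=c+(2n+3)(c-1)$. If $N$ is large in terms of $n$ and $c$, then Theorem \ref{points} gives the ideal $J$ of a finite set of points in $\pr{N'}$ with
$J^{(N'(r-1)+c')}\not\subseteq J^r$ for $2\leq r\leq c$. For these $r$ we have $N'(r-1)+c'\geq N(r-1)+c$, so $J^{(N(r-1)+c)}\not\subseteq J^r$. Now apply Proposition \ref{transfer}.
The last statement holds because $hr-h+1<N(r-1)+c$.
\end{proof}

Proposition \ref{transfer} also gives an analogue of Theorem \ref{curves} for each fixed variety, with a loss depending only on its dimension.

\begin{cor}
Let $X$ be a smooth connected projective variety of dimension $n\geq1$, and let $h\geq n+5$. The supremum of $\rho(I_X)$ over all embeddings of $X$ in $\pr{n+h}$ lies
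between $h-n-3$ and $h$.
\end{cor}

\begin{proof}
By \cite{BH}, finite sets of points in $\pr{h-n-3}$ have resurgences arbitrarily close to $h-n-3$. Apply Proposition \ref{transfer} for the lower bound, and
\cite{ELS,HoHu} for the upper bound.
\end{proof}

\end{document}
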